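# Existence and critical scaling of spectral functions from the spectral DSE in the φ⁴-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral Dyson-Schwinger equation of the φ⁴-theory in 2+1 dimensions, with a bubble-resummed vertex, has so far been solved only numerically. We prove that each of its solutions with a positive spectral function develops critical scaling between the pole mass $m$ and the coupling $\lambda_\phi$. No scaling ansatz is made. The spectral function approaches the power $\omega^{\eta-2}$, and the weight of the pole is of order $(m/\lambda_\phi)^\eta$. For the self-consistent skeleton expansion of Horak, Pawlowski and Wink, $\eta=0.1100$ to four decimals. We also prove that positive solutions exist at every coupling for the massless equation, and for the massive one if its sunset term is dropped or dressed with the resummed vertex.

## I. Introduction

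Spectral functions describe the excitations of a quantum field theory in real time. Near a second-order phase transition the one-particle pole loses its weight to the scattering continuum, which turns into a power law. A non-perturbative real-time method should describe this crossover, and one would like to know that its equations do so.

Horak, Pawlowski and Wink [1] introduced the spectral Dyson-Schwinger equation (DSE). They solved it numerically for the φ⁴-theory in 2+1 dimensions with $\lambda_\phi/m\le 20$ and left the massless limit open. Later work moved towards this limit with spectral flows [2] and with a related DSE, up to $\lambda_\phi/m\sim10^3$ [3]. Kockler, Pawlowski and Wessely [4] extracted $\eta=0.101^{+0.004}_{-0.028}$ from a spectral Callan-Symanzik flow, and quote $\eta\approx0.11$ for [3]. These results are numerical.

On the Euclidean side, Bray [5] and Alford, Berges and Cheyne [6] inserted a power law into the self-consistently screened gap equation of the O(N)-model. This gives an equation for $\eta$, which is (24) below and is due to them. The ansatz does not show that a solution with canonical ultraviolet behaviour exists. Nor does it show that such a solution approaches the power law, as opposed to a limit cycle or a different infrared regime.

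In this work we prove both statements. Spectral positivity alone bounds the real-time vertex pointwise. This confines the local exponent of any solution to a fixed interval, and the DSE then contracts that interval to a point. The proof covers the truncation of [1], and the O(N)-model for all integers $N\ge2$.

In Section II we write the DSE in terms of one-dimensional convolutions. Section III derives bounds valid at all couplings, and Section IV treats the scaling regime. The two theorems are in Section V, and we conclude in Section VI. All numbers in the proofs are evaluations of closed expressions.

## II. Spectral DSE in 2+1 dimensions

### A. Dyson-Schwinger equation

We write the Källén-Lehmann representation as

$$G(p)=\int\frac{d\mu(\lambda)}{p^2+\lambda^2},\qquad d\mu=\frac{\lambda\rho(\lambda)}{\pi}\,d\lambda,\qquad W(\lambda)=\mu([0,\lambda]).\tag{1}$$

With $\int_q=\int d^3q/(2\pi)^3$, the resummed $s$-channel vertex is

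$$V(p)=\frac{\lambda_\phi}{1+\lambda_\phi\Pi(p)},\qquad \Pi(p)=\frac12\int_qG(q)G(p+q).\tag{2}$$

The on-shell renormalised DSE reads

$$\frac1{G(p)}=p^2+m^2+\Sigma(p)-\Sigma(p)\big|_{p^2=-m^2},\tag{3}$$

$$\Sigma(p)=c\int_qG(q)V(p+q)+c_p\,m_{\rm cur}^2\frac{V(p)}{V(0)}+2c_sV(0)^2\int_qG(q)\Pi(p+q).\tag{4}$$

Here $m_{\rm cur}^2=1/G(0)$, and the subtraction is made under the spectral integrals. The three terms are the tadpole, the polarisation and the sunset. We allow $0<c\le\frac12$, $0\le c_p\le\frac32$ and $0\le c_s\le\frac1{12}$. This includes the following approximations $(c,c_p,c_s)$:

- $(\frac12,\frac32,\frac1{12})$ is the self-consistent skeleton expansion of [1] in the broken phase.
- $(\frac12,\frac32,0)$ is its large-coupling form, proposed in Appendix A of [1].
- $(\frac13,\frac32,0)$ results if the sunset is dressed with the running vertex, $V(0)^2\Pi\to\lambda_\phi V\Pi=\lambda_\phi-V$. The two-loop sunset coefficient is unchanged.
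- $(\frac1N,0,0)$ is the symmetric O(N)-model at next-to-leading order of the 2PI $1/N$-expansion [6].

For $m=0$ the last two terms of (4) are omitted. The bounds of Section III B show that they vanish as $m\to0$.

A *positive solution* is a finite positive measure $\mu$ on $[m,\infty)$ that satisfies (1)–(4). The *local exponent* of its spectral weight is

$$n(\omega)=\frac{\omega W'(\omega)}{W(\omega)}=\frac{\omega^2\rho(\omega)}{\pi W(\omega)}.$$

The symbols $C$, $\epsilon$, $\lesssim$ and $\asymp$ involve positive constants that do not depend on $m$, $\lambda_\phi$ or the solution. Bounds on the cut are meant almost everywhere.

We use standard facts on Stieltjes functions $h(s)=h_0+\int d\tau(x)/(s+x)$, with $h_0\ge0$ and $\tau\ge0$ on $[0,\infty)$ [7]:

- The measure $\tau$ is unique and is recovered from the discontinuity of $h$.
- A function $h\neq0$ is Stieltjes if and only if $1/(sh)$ is.
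- If $h$ is Stieltjes and $1/h$ is bounded for $s>0$, then $1/h(\infty)-1/h$ is Stieltjes.

### B. Momentum integration and analytic continuation

The one-loop integral with masses $\lambda_1,\lambda_2$ depends only on $u=\lambda_1+\lambda_2$ [8]:

$$\frac{\arctan(p/u)}{4\pi p}=\frac1{4\pi}\int_u^\infty\frac{d\lambda}{p^2+\lambda^2}.\tag{5}$$

All spectral integrals are therefore convolutions in $\lambda$, denoted by $*$. Let $M(\lambda)=(\mu*\mu)([0,\lambda])$. At $p=-i(k+i0)$ we obtain

$$\Pi=\frac{T(k)+iM(k)}{16k},\qquad T(k)=\frac1\pi\int\ln\left|\frac{u+k}{u-k}\right|dM(u)\ge0.\tag{6}$$

The function (5) has a non-negative real part for $\operatorname{Re}p>0$. Hence $|V|\le\lambda_\phi$ in the whole cut plane, and the vertex has an absolutely continuous spectral representation,

$$V(p)=\lambda_\phi-\int\frac{\nu(k)\,dk}{p^2+k^2},\qquad \nu=-\frac{k\rho_4}{\pi}=\frac{32}{\pi}\frac{k^2M}{M^2+(T+16k/\lambda_\phi)^2}.\tag{7}$$

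Applying (5) once more turns the DSE into

$$\frac{1}{(p^2+m^2)G(p)}=Z(p)=1+\int\frac{\sigma(\lambda)\,d\lambda}{(\lambda^2-m^2)(p^2+\lambda^2)},\qquad\sigma=\sigma_t+\sigma_p-\sigma_s,\tag{8}$$

$$\sigma_t'=\frac{c}{4\pi}\,\mu*\nu,\qquad \sigma_p=\frac{c_p\,m^2Z(0)}{V(0)}\,\nu,\qquad \sigma_s'=\frac{c_sV(0)^2}{16\pi^2}\,\mu*M.\tag{9}$$

The weights $\sigma_t$ and $\sigma_s$ vanish for $\lambda\le3m$, and $\sigma_p$ vanishes for $\lambda<2m$. We write $Z=1+Z_t+Z_p-Z_s$ accordingly. It is convenient to define

$$\eta_0=\frac{8c}{3\pi^2}\le0.1351.$$

For a positive solution $Z$ is a Stieltjes function of $p^2+m^2$, so $\sigma\ge0$. Let $Z_R(\omega)$ denote its retarded boundary value. Then

$$\operatorname{Im}Z_R=\frac{\pi\sigma(\omega)}{2\omega(\omega^2-m^2)},\qquad W'(\omega)=\frac{\sigma(\omega)}{(\omega^2-m^2)^2|Z_R|^2}.\tag{10}$$

### C. A finite-energy sum rule

Let $s=p^2+m^2$, $\alpha_i=\lambda_i^2-m^2$ and $d\zeta=\sigma\,d\lambda/(\lambda^2-m^2)^2$. Then

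$$\frac1s=ZG=\left[1+\int\frac{\alpha_1\,d\zeta(\lambda_1)}{s+\alpha_1}\right]\int\frac{d\mu(\lambda_2)}{s+\alpha_2}.$$

We integrate over the circle $|s|=\omega^2-m^2$, as in the derivation of finite-energy sum rules [9]. This is allowed if $\mu$ and $\zeta$ have bounded densities near $\omega$. The residues give

$$1=W(\omega)Y(\omega)+\iint_{(\lambda_1-\omega)(\lambda_2-\omega)<0}\frac{\min(\alpha_1,\alpha_2)}{|\alpha_1-\alpha_2|}\,d\zeta(\lambda_1)\,d\mu(\lambda_2),\tag{11}$$

where $Y(\omega)=1+\zeta((\omega,\infty))$. The kernel in (11) is positive.

## III. Bounds for all couplings

### A. Vertex and diagrams

Equation (7) implies $\nu\le\lambda_\phi k/\pi$. Hence $Z\to1$ at large momenta, and every positive solution obeys the sum rule $\int d\mu=1$.

For the polarisation we use that $dM$ is supported on $u\ge2m$. With $x=p/2m$, (5) gives

$$\frac{V(p)}{V(0)}\le\frac{x}{\arctan x}\le1+\frac{2x}{\pi},\qquad \frac{V|_{p^2=-m^2}}{V(0)}\ge\frac1{\ln3}>0.91.$$

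It follows that

$$Z_t(p)\lesssim\frac{\lambda_\phi}{p+m},\qquad Z_p(p)\le\frac32Z(0)\frac{m(0.09\,m+p/\pi)}{p^2+m^2}\le Z(0)\frac{m}{2p}.\tag{12}$$

In particular $Z_p(0)\le0.135\,Z(0)$. Therefore $Z(0)\lesssim1+\lambda_\phi/m$, and

$$1\le Z(p)\le1+C\,\frac{m+\lambda_\phi}{p}.\tag{13}$$

The central estimate does not involve the coupling.

**Lemma 1.** *Let $y(q)=q^2G(q)$. For any finite positive measure $\mu$ and $0<\lambda\le q$,*

$$\sigma_t'(\lambda)\le3\eta_0\,\frac{\lambda\,(0.511\,q+0.705\,\lambda)}{y(q)},\qquad |V(-i(\lambda+i0))|\le\frac{23\lambda}{y(\lambda)^2}.\tag{14}$$

*Proof.* Put $\lambda_i=q\tan\theta_i$ and $u=\lambda_1+\lambda_2$. We have $\sin(\theta_1+\theta_2)\cos\theta_1\cos\theta_2\le3\sqrt3/8$, since this is the product of the sines of the angles of a triangle. Thus

$$\frac{q^4}{(q^2+\lambda_1^2)(q^2+\lambda_2^2)}\le\min\left(1,\frac{3\sqrt3}{8}\frac qu\right).$$

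For $u>k$ the logarithm in (6) is at least $2k/u$. Integration against $d\mu(\lambda_1)d\mu(\lambda_2)$ gives

$$y(q)^2\le M(k)+\kappa T(k),\qquad\kappa=\frac{3\sqrt3\,\pi}{16}\frac qk.$$

For $q=k$, the Cauchy-Schwarz inequality and (6) yield the bound on $V$.

Next, $M(M+\kappa T)\le\frac12(1+\sqrt{1+\kappa^2})(M^2+T^2)$. The square root $\sqrt{k^2+(\kappa k)^2}$ is convex in $k$, because $\kappa k$ is constant. For $k\le q$ this leads to

$$\frac{k^2M}{M^2+T^2}\le\frac{k\,(0.511\,q+0.705\,k)}{y(q)^2}.$$

Insert this in (9) with $k=\lambda-\lambda_1$. The inequality $(1-\lambda_1/\lambda)_+\le q^2/(q^2+\lambda_1^2)$ gives $\int(\lambda-\lambda_1)_+d\mu\le\lambda\,y(q)$, which proves the claim. ∎

### B. Euclidean propagator

Let $e(p)=-p\,\partial_p\ln Z\ge0$. The sunset lowers $e$, so we may drop it in an upper bound. For the tadpole, $\lambda\ge3m$ implies

$$-pZ_t'\le\frac98\int\frac{2p^2\sigma_t(\lambda)\,d\lambda}{\lambda^2(p^2+\lambda^2)^2}.$$

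Denote by $H(\gamma)$ the value of this integral for the weight with derivative $3\lambda^2\max(1,p/\lambda)^\gamma$. The function $H$ is convex, with $H(0)=1$ and $H(1)=5/2$.

We use (14) with $q=\max(\lambda,p)$, for which $1/y(q)\le\frac{10}9Z(p)$. This gives

$$-pZ'\le\tfrac54\eta_0\left(0.511\cdot\tfrac52+0.705\right)Z-pZ_p'\le0.34\,Z-pZ_p'.$$

For $m>0$ we integrate this inequality from $2m$ to $p$. We have $Z(2m)\ge Z(0)/2$, because $\sigma\ge0$ is supported on $\lambda\ge2m$. With (12),

$$\left(\frac p{2m}\right)^{0.34}Z(p)\ge Z(0)\left[\frac12-\frac1{4(1-0.34)}\right]>0.12\,Z(0).$$

Since $-pZ_p'\le2Z_p$, we conclude for all $m\ge0$ that

$$e(p)\le0.34+C\left(\frac mp\right)^{0.66},\qquad \frac{Z(p)}{Z(q)}\lesssim\left(\frac qp\right)^{0.34}\quad(m\le p\le q).\tag{15}$$

The cumulative weight is comparable to $1/Z$:

$$W(\lambda)\asymp1/Z(\lambda),\qquad\lambda\ge m.\tag{16}$$

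To see this, let $z=\lambda^2/(\lambda^2+\lambda_1^2)$. The indicator of $\lambda_1\le\lambda$ lies between $z(2z-1)$ and $2z$, so $y-\lambda y'\le W\le2y$. By (15) this proves (16) for large $\lambda/m$. For bounded $\lambda/m$ we use the pole weight, $W(m)\ge3/(4Z(0))$.

We can now bound the polarisation and the sunset on the cut. By (15) and (16), $\Pi(0)\asymp1/(mZ(0)^2)$. Hence $V(0)\lesssim mZ(0)^2$. Equation (14) and $|V|\le\lambda_\phi$ give $|V|/V(0)\lesssim\omega/m$ on the cut. Define $\sigma_0=(\sigma_t-\sigma_s)\lambda^2/(\lambda^2-m^2)$. For $\omega\ge2m$ we find

$$\frac{|Z_{p,R}(\omega)|}{Z(\omega)}+\frac{\sigma_p(\omega)}{\omega^3Z(\omega)}+\frac{|\sigma_0'(\omega)-\sigma_t'(\omega)|}{\omega^2Z(\omega)}\lesssim\left(\frac m\omega\right)^{0.64}.\tag{17}$$

For the sunset we used $\sigma_s'\lesssim V(0)^2W^3$.

Finally, let $e_*$ be the upper limit of $e(p)$ for $p/m\to\infty$, taken over all solutions. For $m=0$ all $p$ are included. In this limit (14) gives $\sigma_t'\le3\cdot0.165\,\lambda^2Z(\lambda)$. The region $\lambda\ll p$ is negligible by (14) with $q=p$. Hence

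$$e_*\le0.165\,H(e_*)\le0.165\left(1+\tfrac32e_*\right),$$

and therefore $e_*<0.22$.

### C. Spectral function

In this subsection we drop relative errors that vanish uniformly for $\omega/m\to\infty$. The function $Z-Z_p$ has the massless form of (8) with weight $\sigma_0$. An integration by parts gives

$$\operatorname{Re}Z_R-Y=\int_0^\infty K(x)\frac{\sigma_0'(\omega x)}{3(\omega x)^2}\,dx,\qquad K(x)=\frac{3x^2}2\ln\left|\frac{1+x}{1-x}\right|-3x-\frac{x^2}{\max(1,x)^3}.\tag{18}$$

The kernel has zero integral and is negative only for $x<x_0\approx0.8957$. The integrals of $K$ that we need are collected in Appendix A.

Section III B gives $\sigma(\lambda)\le0.1781\,\lambda^3Z(\lambda)$. We also use $\int_0^1x^{0.78}dx/(1+x^2)<0.43$, which follows from $1/(1+x^2)\le1-x^2/2$. Comparing $Y$ with (8), and then using (18) and (A1), we obtain

$$\frac{Y}{Z}\ge1-0.1781\cdot0.43,\qquad\frac{\operatorname{Re}Z_R}{Z}\ge\frac YZ-0.165\,(0.811+0.81\cdot0.22)>0.760.$$

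Here $Z=Z(\omega)$ is the Euclidean value.

The weight $\sigma_0$ is locally Lipschitz, and $Z_p$ is bounded and analytic with small boundary values. So $|Z|$ stays away from zero near this part of the cut, and $\mu$ has no singular component there. Equation (10) now yields

$$\omega W'(\omega)Z(\omega)\le\frac{0.1781}{0.760^2+(0.1781\,\pi/2)^2}<0.272.$$

Moreover,

$$W(\omega)\ge y(\omega)-\int_{\lambda>\omega}\frac{\omega^2\,d\mu}{\omega^2+\lambda^2}\ge\frac{1-0.272\cdot0.43}{Z(\omega)}.$$

The ratio of these two bounds is below $0.309$. Hence there is a constant $d_0$ such that every positive solution satisfies

$$0\le n(\omega)\le0.31\qquad\text{for }\omega\ge e^{d_0}m.\tag{19}$$

## IV. The scaling regime

### A. The scale-invariant map

We measure the distance from the edges of the scaling window by

$$d(\omega)=\min\{\ln(\omega/m),\ \ln(\lambda_\phi/\omega)\}.$$

Deep inside the window the DSE reduces to a map on local exponents.

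A *profile* is a measurable function $n:(0,\infty)\to[0,0.31]$. It defines $W=\exp\int n\,d\ln\lambda$, the measure $\mu=dW$, and $M$ and $T$ as in (6). With $Q(x)=W(\omega)/W(\omega x)$ we set

$$\begin{aligned}
f(\lambda)&=\eta_0W(\lambda)\int_{\lambda_1<\lambda} d\mu(\lambda_1)\left(1-\frac{\lambda_1}\lambda\right)^2\frac{M}{M^2+T^2}\bigg|_{\lambda-\lambda_1},\\
F(\omega)&=3\int_0^1x^2f(\omega x)Q(x)\,dx,\qquad r(\omega)=\int_0^\infty K(x)f(\omega x)Q(x)\,dx,\\
X(\omega)&=\iint_{(\lambda_1-\omega)(\lambda_2-\omega)<0}\frac{\min(\lambda_1,\lambda_2)^2}{|\lambda_1^2-\lambda_2^2|}F(\lambda_1)\,n(\lambda_2)\frac{W(\lambda_2)}{W(\lambda_1)}\frac{d\lambda_1}{\lambda_1}\frac{d\lambda_2}{\lambda_2},\\
R&=1-X+r,\qquad\mathcal S[n]=\frac{F}{R^2+\pi^2F^2/4}.
\end{aligned}\tag{20}$$

The normalisation of $W$ drops out of $\mathcal S$. For a solution of the DSE, $f$ corresponds to $W\sigma_0'/(3\lambda^2)$ and $F$ to $W\sigma/\omega^3$. By (11) and (18), $R+i\pi F/2$ corresponds to $WZ_R$. The last line of (20) is then (10).

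**Lemma 2.** *Consider a positive solution and a frequency with $d(\omega)\ge d_0+L$, where $L\ge1$. Let $\tilde n$ be any profile that agrees with its local exponent on $[\omega e^{-L},\omega e^{L}]$. Then*

$$n(\omega)=\mathcal S[\tilde n](\omega)+O(e^{-\epsilon L}).$$

The proof is given in Appendix B.

### B. Envelopes

Let a profile take values in $[a,b]$. Then $x^b\le W(\lambda x)/W(\lambda)\le x^a$ for $x\le1$. We bound each factor in (20) by its value for a pure power.

The ratio $M/W^2$ is the probability that two independent variables with distribution function $W(\lambda x)/W(\lambda)$ sum to at most one. Stochastic ordering gives

$$\beta(b)\le\frac M{W^2}\le\beta(a),\qquad\beta(a)=\frac{\Gamma(1+a)^2}{\Gamma(1+2a)}.$$

We also have $\lambda M'=2\int(nW)(\lambda-\lambda_1)\,d\mu(\lambda_1)$, so the local exponent of $M$ lies in $[2a,2b]$. Integrating (6) by parts,

$$\frac{T(k)}{M(k)}=\frac2\pi\int_0^\infty\frac{M(kx)/M(k)-1}{x^2-1}\,dx\ \in\ [\tan\pi a,\ \tan\pi b].\tag{21}$$

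The bounds hold because the integrand increases with the exponent of $M$ on both sides of $x=1$.

With $x=\lambda_1/\lambda$, it follows that

$$f\le\frac{\eta_0\cos^2\pi a}{\beta(b)}\int(1-x)^{2-2b}\,\frac{dW(\lambda x)}{W(\lambda)}.$$

The integrand decreases with $x$, so the integral is largest for the distribution $x^a$. The lower bound is obtained in the same way with $a\leftrightarrow b$. Thus $f_-\le f\le f_+$ with

$$f_+=\Phi(a,b),\quad f_-=\Phi(b,a),\qquad\Phi(a,b)=\frac{\eta_0\cos^2\pi a}{\beta(b)}\,\frac{\Gamma(1+a)\Gamma(3-2b)}{\Gamma(3-2b+a)}.\tag{22}$$

Inserting this in (20), and using Appendix A for $R$, we find $F_-\le F\le F_+$ and $R_-\le R\le R_+$, where

$$\begin{aligned}F_+&=\frac{3f_+}{3-b},& R_-&=1-0.82(f_+-f_-)-2bF_+,\\ F_-&=\frac{3f_-}{3-a},& R_+&=1.001+0.82(f_+-f_-).\end{aligned}\tag{23}$$

In all cases below $\pi F_+/2<R_-$. Therefore $\mathcal S[n]$ takes values in $[a',b']$ with

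$$a'=\frac{F_-}{R_+^2+\pi^2F_-^2/4},\qquad b'=\frac{F_+}{R_-^2+\pi^2F_+^2/4}.$$

The table iterates this step, starting from (19). All entries are rounded outwards.

| $c$ | $[a,b]$ | $f_-$ | $f_+$ | $R_-$ | $[a',b']$ |
|---|---|---|---|---|---|
| 1/2 | [0, 0.310] | 0.028 | 0.151 | 0.794 | [0.023, 0.241] |
| 1/2 | [0.023, 0.241] | 0.051 | 0.141 | 0.852 | [0.044, 0.196] |
| 1/2 | [0.044, 0.196] | 0.069 | 0.132 | 0.892 | [0.062, 0.168] |
| 1/2 | [0.062, 0.168] | 0.080 | 0.125 | 0.918 | [0.074, 0.150] |
| 1/2 | [0.074, 0.150] | 0.088 | 0.120 | 0.935 | [0.083, 0.139] |
| 1/2 | [0.083, 0.139] | 0.092 | 0.116 | 0.946 | [0.088, 0.131] |
| 1/3 | [0, 0.310] | 0.018 | 0.101 | 0.862 | [0, 0.146] |
| 1/3 | [0, 0.146] | 0.058 | 0.093 | 0.942 | [0, 0.108] |

The values of $R_-$ and $b'$ in the last two rows remain valid for all $c<1/3$, since $f_+$ and $f_+-f_-$ are proportional to $c$.

### C. Fixed point and contraction

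Let $\eta\in(0,\frac12)$ solve the equation of [5, 6], written with $c=1/N$:

$$c=\frac{(2-\eta)(3-\eta)\sin^2(\pi\eta/2)}{4\eta(1-2\eta)\cos\pi\eta}.\tag{24}$$

The right-hand side increases from $0$ to $\infty$, so the root is unique. It is $\eta=0.1100$ for $c=\frac12$ and $\eta=0.0790$ for $c=\frac13$. For $c\le\frac12$ we have $\eta<0.11$.

For the constant profile $n\equiv\eta$, the bounds (22) coincide. The reflection formula gives $f_*=2\eta_0(1-2\eta)\cos(\pi\eta)/(2-\eta)$. With (24), the remaining quantities in (20) are

$$F_*=\frac{4\sin^2(\pi\eta/2)}{\pi^2\eta},\qquad X_*=1-\frac{F_*}\eta,\qquad r_*=F_*\left[\frac\pi2\cot\frac{\pi\eta}2-\frac1\eta\right].$$

Hence $R_*=\frac\pi2F_*\cot(\pi\eta/2)\le1$ and $\mathcal S[\eta]=\eta$. Note also that $f_*\le F_*\le\eta$.

**Lemma 3.** *Let a profile take values in $[0,0.14]$, with $R\ge0.94$ and $|n-\eta|\le\delta$. Then $|\mathcal S[n]-\eta|\le0.95\,\delta$.*

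*Proof.* Let $\psi$ be the digamma function. On $[0,0.14]^2$, (22) gives

$$0\le\partial_b\ln\Phi\le0.28\,[\psi'(1)+\psi'(2.72)]<0.59,\qquad0\le-\partial_a\ln\Phi\le2\pi\tan\pi a+\tfrac32.$$

The ratio of Gamma functions in (22) is at most $1/(1+a)$, and $\eta_0/\beta(b)<0.139$. Therefore

$$|\partial_a\Phi|+|\partial_b\Phi|\le0.139\,\frac{\pi\sin2\pi a+2.09\cos^2\pi a}{1+a}<0.51,$$

where the maximum is at $a=0.14$. It follows that $|f-f_*|\le0.51\,\delta$.

We also have $|Q(x)-x^{-\eta}|\le\delta\,|\ln x|\max(1,x^{-0.14})$. With (A2) and (A3), the definitions (20) give

$$\begin{aligned}|F-F_*|&\le\left[0.51\cdot\tfrac3{2.86}+0.11\cdot\tfrac3{2.86^2}\right]\delta\le0.58\,\delta,\\ |r-r_*|&\le[0.51\cdot1.74+0.11\cdot1.02]\,\delta\le\delta,\\ |X-X_*|&\le[(0.58\cdot0.14+0.11)\,0.941+0.11^2\cdot0.7]\,\delta\le0.19\,\delta.\end{aligned}$$

Thus $|R-R_*|\le1.19\,\delta$. Finally,

$$\mathcal S[n]-\eta=\frac{(F-F_*)\left[1-\frac{\pi^2}4\eta(F+F_*)\right]-\eta(R+R_*)(R-R_*)}{R^2+\pi^2F^2/4}.$$

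The square bracket lies in $[0,1]$, and $(R+1)/R^2$ decreases with $R$. The modulus is therefore at most

$$\frac{0.58+0.11\cdot1.94\cdot1.19}{0.94^2}\,\delta<0.95\,\delta.\qquad∎$$

## V. Results

### A. Existence

**Theorem 1.** *Let $\lambda_\phi>0$, and let either $m=0$, or $m>0$ and $c_s=0$. Then the DSE (3) has a positive solution. It obeys the sum rule $\int d\mu=1$, and its vertex has the spectral representation (7) with $\rho_4\le0$.*

*Proof.* For a probability measure $\mu$ on $[m,\infty)$, define $Z$ by (7)–(9). For $m>0$ the number $Z(0)$ in $\sigma_p$ is fixed by (8) at $p=0$. This is a linear equation with a unique positive solution, because $Z_p(0)/Z(0)\le0.135$.

Since $\sigma\ge0$, $Z$ is a Stieltjes function of $p^2+m^2$, and it tends to one at infinity. Hence $1/((p^2+m^2)Z)$ is the propagator of a probability measure $\mathcal T\mu$ on $[m,\infty)$.

The derivation of (12) and (13) applies to this $Z$. So $\mathcal T$ maps into the set of probability measures with

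$$(p^2+m^2)G(p)\ge\left[1+C\,\frac{m+\lambda_\phi}{p}\right]^{-1}\quad\text{for all }p>0.$$

This set is convex, weakly closed and tight, and hence weakly compact.

It remains to show that $\mathcal T$ is continuous. If $\mu_j\to\mu$ weakly, then $\Pi_j$ and $V_j$ converge pointwise by (5). For $m>0$ this includes $p^2=0$ and $p^2=-m^2$. Stieltjes inversion and $\nu_j\le\lambda_\phi k/\pi$ imply that $\nu_j\to\nu$ weak-$*$ in $L^\infty$ on bounded intervals. Also $W_j\to W$ boundedly and almost everywhere. Hence

$$\sigma_{t,j}(\lambda)=\frac c{4\pi}\int W_j(\lambda-k)\,\nu_j(k)\,dk$$

converges for every $\lambda$. By dominated convergence $Z_j(p)\to Z(p)$, and so $\mathcal T\mu_j\to\mathcal T\mu$. The Schauder-Tychonoff theorem provides a fixed point. ∎

### B. Critical scaling

**Theorem 2.** *Let $c=\frac12$ or $0<c\le\frac13$, and let $\eta$ be the root of (24). There are constants $C,\epsilon,d_1>0$ such that every positive solution with $0\le m\le\lambda_\phi$ satisfies*

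$$\left|\frac{\omega^2\rho(\omega)}{\pi W(\omega)}-\eta\right|\le C\,e^{-\epsilon\sqrt{d(\omega)}}\qquad\text{for }d(\omega)\ge d_1.\tag{25}$$

*Moreover:*

1. *$W(\omega)\asymp(\omega/\lambda_\phi)^\eta$ and $G(\omega)\asymp\omega^{\eta-2}\lambda_\phi^{-\eta}$ for $m\le\omega\le\lambda_\phi$. In particular, for $m>0$ the weight of the one-particle pole is $W(m)\asymp(m/\lambda_\phi)^\eta$.*

2. *For $m=0$ there is no pole, and $\omega^{2-\eta}\rho(\omega)$ has a finite positive limit as $\omega\to0$.*

3. *As $d(\omega)\to\infty$, the spectral functions of propagator and vertex obey*

$$\omega^3\rho(\omega)^2\rho_4(\omega)\to-32\pi^2\eta^2\cos^2(\pi\eta)\,\frac{\Gamma(1+2\eta)}{\Gamma(1+\eta)^2}.\tag{26}$$

*Proof.* Suppose that $n\in[a,b]$ for all solutions whenever $d(\omega)\ge d$. In Lemma 2 we choose $\tilde n=a$ outside the matching interval. Then $n\in[a',b']$ whenever $d(\omega)\ge d+L$, provided $L$ is so large that the error fits into the rounding of the table.

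Starting from (19), finitely many such steps give a constant $d_1$ with the following property. For $d(\omega)\ge d_1$ we have $n\in[0.083,0.139]$ if $c=\frac12$, and $n\in[0,0.108]$ if $c\le\frac13$. In each case the interval contains $\eta$, and the table shows that profiles in it have $R\ge0.94$.

Let $\delta(d)$ be the supremum of $|n(\omega)-\eta|$ over all solutions and all $\omega$ with $d(\omega)\ge d$. We apply Lemma 2 with $\tilde n=\eta$ outside the matching interval, and then Lemma 3. This gives

$$\delta(d+L)\le0.95\,\delta(d)+Ce^{-\epsilon L},\qquad d\ge d_1.$$

Iterating $j$ times with $L=j$ yields

$$\delta(d_1+j^2)\le0.95^j\,\delta(d_1)+20\,Ce^{-\epsilon j},$$

which is (25).

The bound (25) is integrable in $\ln\omega$, uniformly in $m/\lambda_\phi$. Integrating $d\ln W/d\ln\omega=n$ proves statements 1 and 2. The two edges of the window have bounded logarithmic length and are covered by (13), (15) and (16).

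Finally, the envelopes of Section IV B and Appendix B give $M/W^2\to\beta(\eta)$, $T/M\to\tan\pi\eta$ and $\omega/(\lambda_\phi M)\to0$. Inserting these limits in (7) and using $\rho=\pi nW/\omega^2$ proves (26). ∎

### C. Comparison with numerical results

For the skeleton expansion of [1], Theorem 2 gives

$$\eta=0.1100,\qquad\omega^3\rho^2\rho_4\to-3.44.$$

The exponent agrees with the numerical value $\eta\approx0.11$ of the related DSE in [3]. The relation (26) contains no free normalisation and can be used to test numerical solutions.

These numbers are properties of the truncation. The Ising value is $\eta\approx0.036$, see [4]. Theorem 2 shows that the difference cannot be reduced by larger couplings or better numerics. It also cannot be reduced by changing $c_p$ or $c_s$ within their ranges, since $\eta$ depends only on the tadpole coefficient. Dressing the sunset with the running vertex does change that coefficient, and lowers $\eta$ to $0.0790$.

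## VI. Conclusion

We have determined the massless limit of the spectral DSE of [1]. Positive massless solutions exist at every coupling. Every positive solution, massive or massless, approaches the power law of [5, 6] inside the scaling window, with a uniform error bound on the real-frequency axis. This excludes limit cycles and other infrared exponents, and it fixes the rate at which the pole disappears. The same holds for the O(N)-model at next-to-leading order of the 2PI expansion, for all integers $N\ge2$.

Two questions remain open. First, for $m>0$ and $c_s=\frac1{12}$ the sunset enters $\sigma$ with a negative sign, and we have not proved that a positive solution exists. Theorem 2 applies to any that does. Second, we have proved neither uniqueness at finite $\lambda_\phi/m$ nor convergence of the numerical iteration. Theorem 2 requires neither.

## Appendix A: Kernel integrals

For $x>1$ we have $K=\sum_{j\ge2}3x^{1-2j}/(2j+1)>0$. For $x<1$,

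$$\int_0^xK=x^3\operatorname{artanh}x+\tfrac12\ln(1-x^2)-x^2-\tfrac13x^3,\qquad -K\le3x+x^2-3x^3.$$

The only zero in $(0,1)$ is $x_0\approx0.8957$. These formulae give

$$\int_1^\infty K=-\int_0^1K=\tfrac43-\ln2,\qquad\int_0^{x_0}|K|<0.811,\qquad\int_{x_0}^1K<0.171.$$

For $b\le0.31$ they also give

$$\int_0^{x_0}|K|(x^{-b}-1)\le0.81\,b,\qquad\int_{x_0}^1K(x^{-b}-1)\le0.02\,b,\qquad\int_1^\infty K\ln x<0.2.\tag{A1}$$

The first bound follows from the polynomial majorant of $-K$, whose integral is $b\left[\frac3{2(2-b)}+\frac1{3(3-b)}-\frac3{4(4-b)}\right]$. In the same way,

$$\int_0^\infty|K|\max(1,x^{-0.14})<1.74,\qquad\int_0^\infty|K\ln x|\max(1,x^{-0.14})<1.02.\tag{A2}$$

In $X$ we put $\tau=|\ln(\lambda_1/\lambda_2)|$. Each of the two regions has measure $\tau\,d\tau$, and the kernel is $1/(e^{2\tau}-1)$. The ratio $W(\lambda_2)/W(\lambda_1)$ is at most $1$ in one region and at most $e^{b\tau}$ in the other. The relevant integrals are

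$$\int_0^\infty\frac{\tau(1+e^{b\tau})}{e^{2\tau}-1}\,d\tau=\sum_{j\ge1}\left[\frac1{(2j)^2}+\frac1{(2j-b)^2}\right]<0.941,\qquad\int_0^\infty\frac{\tau^2(1+e^{0.14\tau})}{e^{2\tau}-1}\,d\tau<0.7.\tag{A3}$$

Thus $0\le X\le0.941\,bF_+$.

For $r$ we write $r=\int Kf+\int Kf(Q-1)$. Since $\int K=0$, the first term is at most $0.811(f_+-f_-)$ in modulus. By (A1) the second lies in $[-1.01\,bf_+,\ 0.02\,bf_+]$. Together with $f_+\le F_+$ and $bf_+<0.05$, this proves the bounds on $R$ in (23).

## Appendix B: Proof of Lemma 2

Quantities built from $\tilde n$ carry a tilde. We normalise $\tilde W(\omega)=W(\omega)$ and write $J_t=[\omega e^{-tL},\omega e^{tL}]$. Then $\tilde W=W$ on $J_1$, and $\lambda W'\lesssim W$ there. Both functions obey $W(\lambda')/W(\lambda)\lesssim(\lambda'/\lambda)^{0.34}$ for $\lambda'\ge\lambda$, where $\lambda\ge m$ for the solution. Below $J_1$ the two measures have the same total mass. It suffices to consider large $L$.

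*The bubble.* For $k\in J_{3/4}$ we use

$$M(k)=2\int_{\lambda\le k/2}W(k-\lambda)\,d\mu(\lambda)-W(k/2)^2.$$

The integrand is Lipschitz on the scale $k$. Rearranging the mass below $\omega e^{-L}$ therefore changes $M$ by $O(e^{-L/4})M$. The same formula shows that $kM'\lesssim M$, and likewise for $\tilde M$.

*The real part.* For $k\in J_{2/3}$ we split the integral in (21) into three parts.

- For $|x-1|<e^{-L/8}$ we use the Lipschitz bound on $M$.
- For $|\ln x|>L/12$ we use $M(kx)\lesssim\max(1,x^{0.68})M(k)$.
- In the remainder we use the estimate for $M-\tilde M$.

This gives $T-\tilde T=O(e^{-\epsilon L})M$. The same splitting shows that $T$ is Hölder continuous on the scale $k$. By (13), (15) and (16), the coupling term in (7) obeys $16k/\lambda_\phi\lesssim(k/\lambda_\phi)^{0.32}M$, so it is of the same order as this error.

*The tadpole.* Let $\lambda\in J_{1/2}$ and $k=\lambda-\lambda_1$. The region $k<\lambda e^{-L/6}$ contributes $O(e^{-\epsilon L})$ to $f$, because $k^2/M(k)\lesssim(k/\lambda)^{1.32}\lambda^2/M(\lambda)$ wherever $M(k)>0$. In the remaining region the integrand is Hölder continuous in $\lambda_1$, so the rearrangement of the small masses is again negligible. With (17),

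$$\frac{W\sigma_0'}{3\lambda^2}=\tilde f+O(e^{-\epsilon L})\quad\text{on }J_{1/2}.$$

Outside $J_{1/2}$ both sides are bounded, by (14), (17) and (22).

*The propagator.* The kernels of $F$, $r$ and $X$, multiplied by the ratios of $W$, are integrable and decay as powers away from $\omega$. The kernel in (11) is singular only at $\lambda_1=\lambda_2=\omega$, so outside $J_1$ only the cumulative bound on $\mu$ is needed. The polarisation and the terms in $m^2$ are controlled by (17). Equations (10), (11) and (18) therefore give

$$\frac{W\sigma}{\omega^3}=\tilde F+O(e^{-\epsilon L}),\qquad WZ_R=\tilde R+\frac{i\pi}2\tilde F+O(e^{-\epsilon L}).$$

The first row of the table uses only the definitions (20) and shows that $\tilde R\ge0.79$ for all $c\le\frac12$. Inserting both relations in (10) proves the lemma. ∎
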